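# THE COMPLEXITY OF BRANCHING TIME OVER ARBITRARY TREES

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Prior's Ockhamist logic combines temporal operators with a quantifier over all histories of a tree, with no restriction on the order types of the histories. Gurevich and Shelah proved it decidable in 1985, by embedding it in a theory of non-elementary complexity. We show that its satisfiability problem is 2EXPTIME-complete, even with until and since. The same holds over well-founded trees and over bundled trees, and the lower bound needs only the operator "eventually" and the history quantifier. We reduce satisfiability to a game of transfinite length. To solve it, we adapt the level-by-level analysis of $\omega^k$-sequences due to Demri and Nowak, using levels that come from Green's relations in a finite monoid.

## 1. Introduction

**Branching time.** In the Ockhamist view of time [16, 22], moments form a tree and a formula is evaluated at a moment of a history, that is, of a maximal chain. Temporal operators move along the history, and a modality $\mathtt A$ ranges over all histories through the current moment. When every history has order type $\omega$, this is essentially CTL\* with past, and satisfiability is 2EXPTIME-complete [9, 13, 23].

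The original logic makes no such assumption: histories may be dense, have gaps, or be uncountable. Gurevich and Shelah [10, 11] proved it decidable by deciding the theory of labelled trees with quantification over moments and histories. That theory interprets the first-order theory of finite words, so it has no elementary decision procedure [21]. To our knowledge, no elementary upper bound has since been obtained for the temporal logic, even in Prior's language without until and since.

**Beyond trees of height $\omega$.** The natural way to build a model is to add a history for every existential requirement, and to repeat. After $\omega$ repetitions the tree has new maximal chains that nobody chose. In CTL\* the construction fails if one of these is incorrect. Over arbitrary trees, an incorrect chain can be repaired by placing further moments above it. These moments bring new requirements, and so the construction continues through the ordinals. The difficulty is to decide whether it can be made to stop.

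**Our contribution.** We prove that Ockhamist logic with until and since is 2EXPTIME-complete over arbitrary trees, well-founded trees and bundled trees (Theorem 1). We also show that every satisfiable formula has a model whose histories are countable. Over well-founded trees, some height below $\omega^\omega$ suffices.

The algorithm rests on an idea of Demri and Nowak [7]. They treat a run of length $\omega^k$ as a lasso made of runs of the next lower level. They explore it by a recursion of depth $k$ and never write down the full set of limit transitions. We apply this scheme to the construction of a tree, viewed as a game between two players, and their lassos become two fixed points at each level.

In [7] the number of levels is given by the length of the models. Here no length is given, and plays may be arbitrarily long. We therefore define levels algebraically. There are exponentially many, and each multiplies the running time by a doubly exponential factor.

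**Related work.** The closest results are those of Gurevich and Shelah cited above. Burgess proved decidability for bundled trees, where only some histories count [1], and for the weaker Peircean logic [2]. Axiomatisations are studied in [19, 24]. For linear time, PSPACE bounds are known over general linear orders [18, 20] and over ordinals [8]. Summarising an interval by its end states and the formulae seen inside it is standard in those papers.

Games of ordinal length are solved by Rabinovich [17] for monadic winning conditions, and by Cristau and Horn [6] for reachability in explicit arenas. We need a finer bound, because our arena is already doubly exponential.

We borrow several further tools. The analysis of one round follows the condensation argument of Läuchli and Leonard [14], in the algebraic form of [3]. The use of Green's relations to evaluate an infinite product from left to right appears in [5]. The number of levels is bounded by a theorem of Jecker [12]. The lower bound adapts the marking technique of Vardi and Stockmeyer [23] to trees that need not be discrete.

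**Plan of the paper.** Sect. 2 defines the logic and states the main theorem. Sect. 3 reduces satisfiability to a game. Sect. 4 proves the lower bound and solves the game. Sect. 5 treats well-founded and bundled trees and bounds the size of models. Sect. 6 lists open questions. The longer proofs are in the appendices.

## 2. Temporal Logics on Arbitrary Trees

*2.1. Trees*

A *tree* is a non-empty strict partial order $\langle T,<\rangle$ in which the elements below any given element form a chain, and any two elements have a common lower bound. Its elements are *moments* and its maximal chains are *histories*. Histories are downward closed. Hence two distinct histories meet in a proper initial segment of each.

A tree is *well-founded* if all its histories are well-ordered. A *bundle* is a set of histories whose union is $T$.

*2.2. Ockhamist Logic with Until and Since*

The formulae of OL are given by

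$$\phi ::= \top \mid b \mid \neg\phi \mid \phi\wedge\phi \mid \phi\,\mathtt U\,\phi \mid \phi\,\mathtt S\,\phi \mid \mathtt A\phi,$$

where $b$ is an atomic proposition. A *model* is a tree with a set of atomic propositions attached to each moment. For a history $h$ and $t\in h$, the Boolean clauses are as usual, and:

- $h,t\models b$ iff $b$ is attached to $t$;
- $h,t\models\psi_1\mathtt U\psi_2$ iff there is $v>t$ in $h$ such that $h,v\models\psi_2$, and $h,u\models\psi_1$ whenever $t<u<v$;
- $\mathtt S$ is the mirror image of $\mathtt U$;
- $h,t\models\mathtt A\psi$ iff $h',t\models\psi$ for every history $h'$ containing $t$.

We abbreviate $\mathtt F\psi=\top\mathtt U\psi$, $\mathtt P\psi=\top\mathtt S\psi$, $\mathtt G\psi=\neg\mathtt F\neg\psi$, $\mathtt X\psi=\bot\mathtt U\psi$ and $\mathtt E\psi=\neg\mathtt A\neg\psi$. Prior's language is the fragment with $\mathtt F$, $\mathtt P$ and $\mathtt A$.

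A formula is *satisfiable* if it holds at some pair $h,t$ in some model. In a *bundled model*, a bundle is given as well, and $h,h'$ range over the bundle only.

*Example.* Let $\phi_{ex}=\chi\wedge\mathtt{AG}\chi$, where

$$\chi=\mathtt{EX}b\ \wedge\ \mathtt{EX}\neg b\ \wedge\ \mathtt A\big((\mathtt{GF}b\wedge\mathtt{GF}\neg b)\Rightarrow\mathtt{GF}\neg(\bot\mathtt S\top)\big).$$

This formula holds in the tree of binary sequences of length less than $\omega^2$, with $b$ true where the last digit is 1.

In any model of $\phi_{ex}$, every infinite binary sequence is spelled by a chain of immediate successors. If the sequence is not eventually constant, the last conjunct of $\chi$ forces this chain to have an upper bound. Different sequences need different upper bounds. So every model has at least $2^{\aleph_0}$ moments, and has histories that continue past their first limit.

*2.3. Main Result*

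**Theorem 1** *Satisfiability for* OL *is* 2EXPTIME*-complete over arbitrary trees, over well-founded trees, and over bundled trees. In each case the lower bound holds for formulae whose only non-Boolean operators are $\mathtt F$ and $\mathtt A$.*

## 3. Game-based Approach

We fix a formula $\phi$ and put $\theta_0=\top\mathtt U\phi$. Let $\Phi$ be the set of subformulae of $\theta_0$. Let $\Phi_{\mathtt U}$ and $\Phi_{\mathtt S}$ consist of its until and since formulae, respectively.

*3.1. Runs and Matrices*

We use three finite sets.

- $\Sigma$ consists of all sets of atomic propositions and $\mathtt A$-formulae from $\Phi$.
- $Q$, the set of *states*, consists of all subsets of $\Phi_{\mathtt U}\cup\Phi_{\mathtt S}$.
- $B=\{\psi^+,\psi^-:\psi\in\Phi\}\cup\{\mathit{err}\}$ is the set of *marks*.

Put $N=2^{|B|}$, so that $|Q|\le N=2^{O(|\phi|)}$. Let $\mathit{Init}$ be the set of states disjoint from $\Phi_{\mathtt S}$, and $\mathit{Fin}$ the set of states disjoint from $\Phi_{\mathtt U}$.

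A *word* is a linear order, possibly empty, labelled by the disjoint union of $\Sigma$ and $Q$. Positions labelled in $\Sigma$ are *moments*. Positions labelled in $Q$ are *exits*, which will indicate where other histories branch off. A *cut* splits a word into a prefix and a suffix. We write $w_{<t}$ and $w_{>t}$ for the parts of $w$ before and after a position $t$.

**Definition 1 (Run)** *A boundary condition is a pair $\lambda\subseteq\Phi_{\mathtt S}$, $\rho\subseteq\Phi_{\mathtt U}$. The run on $w$ with this boundary condition assigns truth values by induction on formulae.*

- *At a moment, atomic propositions and $\mathtt A$-formulae are read from the label. Boolean connectives are evaluated as usual.*
- *A formula $\theta=\psi_1\mathtt U\psi_2$ holds at a cut in two cases. Either some later moment satisfies $\psi_2$ and all moments in between satisfy $\psi_1$, or $\theta\in\rho$ and all later moments satisfy $\psi_1$. It holds at a moment iff it holds at the cut just after that moment.*
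- *Since formulae are treated symmetrically, using $\lambda$.*

The *state* at a cut is the set of until and since formulae holding there. A moment carries the mark $\psi^+$ if $\psi$ holds there, and $\psi^-$ otherwise. It carries $\mathit{err}$ if its label contains some $\mathtt A\psi$ although $\psi$ fails there.

The *summary* of a run is $(p,V,q)$, where $p$ and $q$ are the states at the two ends and $V$ is the set of marks that occur. The *matrix* $M(w)$ is the set of summaries of the runs on $w$. It has one summary for each boundary condition, and does not depend on the exits.

For sets of summaries $x,y$ and for $X\subseteq Q$, put

$$xy=\{(p,V\cup V',r):(p,V,q)\in x,\ (q,V',r)\in y\},$$

$$x^{-1}X=\{p:(p,V,q)\in x\text{ for some }V\text{ and some }q\in X\}.$$

The unit is $1=\{(q,\emptyset,q):q\in Q\}$. Since $\top\in\Phi$, we have $M(w)=1$ exactly when $w$ has no moment.

**Lemma 1**

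**(I)** *The matrix of an ordered sum $\sum_{i\in I}u_i$ depends only on $I$ and the family $(M(u_i))_{i\in I}$.*

**(II)** *The runs on $uv$ are obtained by gluing runs on $u$ and $v$ that have the same state at the common cut. In particular, $M(uv)=M(u)M(v)$.*

**(III)** *For each $x$, the property $M(w)=x$ is first-order definable.*

Appendix A gives the proof. The matrices of words thus form a monoid $\mathbb M$ with at most $2^{N^3}$ elements. The operation $M(u)^\omega=M(u^\omega)$ is well defined on $\mathbb M$, and satisfies $(xy)^\omega=x(yx)^\omega$.

The next lemma, proved in Appendix B, gives a lasso at every limit, whatever its cofinality.

**Lemma 2** *Let $w=\sum_{i<\delta}u_i$, with $\delta$ a limit ordinal. There are $0<i<j<\delta$ such that $x=M(\sum_{l<i}u_l)$ and $e=M(\sum_{i\le l<j}u_l)$ satisfy $ee=e$, $xe=x$ and $M(w)=xe^\omega$.*

*3.2. A Game of Transfinite Length*

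Let $\Gamma=Q\cup\{*\}$ be the set of *goals*. A *position* is a pair $(m,\gamma)\in\mathbb M\times\Gamma$. Here $m$ describes the past, and $\gamma$ constrains the next history to be built. The goal $*$ imposes no constraint. For a word $w$, put

$$\mathit{Ex}(w)=\bigcup\{M(w_{<\xi})^{-1}\{q\}:\xi\text{ is an exit of }w\text{ with label }q\}.$$

**Definition 2 (Legal Move)** *A word $w$ is a legal move at $(m,\gamma)$ if the following conditions hold.*

**(L1)** *$mM(w)$ contains a summary $(p,V,q)$ with $p\in\mathit{Init}$, $q\in\mathit{Fin}$ and $\mathit{err}\notin V$.*

**(L2)** *If $\gamma\ne*$, then $w$ has a moment and $\gamma\in M(w)^{-1}\mathit{Fin}$.*

**(L3)** *Every exit has a moment before it and a moment after it.*

**(L4)** *Let $t$ be a moment with label $c$, and let $\mathtt A\psi\in\Phi\setminus c$. Then there is $(p,V,q)\in M(c)$ with $\psi^-\in V$ such that*

- *$mM(w_{<t})$ contains a summary leading from a state of $\mathit{Init}$ to $p$, and*
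- *$q\in\mathit{Ex}(w_{>t})\cup M(w_{>t})^{-1}\mathit{Fin}$.*

Condition (L1) says that the history just built respects all universal claims. Condition (L4) says that every existential claim is met by this history or by one that leaves it at an exit.

In each round, Builder plays a legal move $w$ and Pathfinder picks an exit $\xi$ of $w$. The word $w_{<\xi}$ is appended to the *past*, which is initially empty, and the label of $\xi$ becomes the goal. After a limit number of rounds, the past is the sum of all the pieces appended so far, and the goal is $*$. If the play started at $(m,\gamma)$, the current position always consists of $mM(\text{past})$ and the current goal.

Pathfinder is *stuck* if Builder's move has no exit. Builder *wins* from a position if there are a strategy and an ordinal $\kappa$ such that the strategy always supplies a legal move and Pathfinder is stuck before round $\kappa$ in every play.

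**Proposition 1** *The formula $\phi$ is satisfiable iff Builder wins from $(1,q_0)$ for some $q_0\in\mathit{Init}$ containing $\theta_0$.*

The proof is in Appendix C.

## 4. Computational Complexity

*4.1. 2EXPTIME-hardness*

**Lemma 3** *For every language in* 2EXPTIME *there is a polynomial-time map from inputs to formulae, using only Boolean connectives, $\mathtt F$ and $\mathtt A$, with the following properties.*

- *If the input is accepted, the formula has a model whose histories all have order type $\omega$.*
- *If the formula has a bundled model, the input is accepted.*

The set of all histories is a bundle, so this gives the three lower bounds in Theorem 1. The reduction is in Appendix D. It simulates the missing next-time operator by counting the changes of an atomic proposition up to a marked moment.

*4.2. Solving One Round*

For $Y\subseteq\mathbb M\times\Gamma$, let $\mathit{Pre}(m,\gamma,Y)$ be true iff there is a legal move $w$ at $(m,\gamma)$ such that $(M(w_{<\xi}),q)\in Y$ for every exit $\xi$ of $w$, where $q$ is the label of $\xi$. This predicate is monotone in $Y$.

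The *profile* of $w$ is $\mathit{pr}(w)=(M(w),\mathit{Ex}(w))$. Let $\mathbb P$ be the monoid of all pairs consisting of a set of summaries and a set of states, with product

$$(x,X)(y,X')=(xy,\ X\cup x^{-1}X').$$

Then $\mathit{pr}(uv)=\mathit{pr}(u)\mathit{pr}(v)$. Profiles are first-order definable, and the profile of a sum depends only on the index order and the profiles of the summands.

For an idempotent profile $e=\mathit{pr}(u)$, write $e^\omega$ and $e^{-\omega}$ for the profiles of $uuu\cdots$ and $\cdots uuu$. For a non-empty set $H$ of profiles, write $H^\eta$ for the profile of a sum indexed by $\mathbb Q$ in which every summand has its profile in $H$ and every member of $H$ occurs densely.

**Lemma 4** *The profiles $e^\omega$, $e^{-\omega}$ and $H^\eta$ can be computed in time polynomial in $N$ and $|H|$. Moreover, $H^\eta=H_0^\eta$ for some non-empty $H_0\subseteq H$ with $|H_0|\le2N^2$.*

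Given a set $\Omega\subseteq\mathbb P\times(\Sigma\cup Q)\times\mathbb P$, call $w$ *admissible* if $(\mathit{pr}(w_{<t}),w(t),\mathit{pr}(w_{>t}))\in\Omega$ for every position $t$ of $w$.

**Lemma 5** *Given $\Omega$, the set of profiles of admissible words can be computed in time $2^{N^{O(1)}}$. Each of them is the profile of a countable admissible word. The same holds when only well-ordered words are considered, and then the witnesses have length less than $\omega^\omega$.*

These lemmas are proved in Appendices E and F. Taking all triples for $\Omega$, we can compute $\mathbb M$.

Conditions (L1) and (L2) depend only on the profile of the move. Conditions (L3) and (L4), and the requirement that exits lead into $Y$, amount to admissibility for an easily computed $\Omega$. Hence we obtain the following.

**Corollary 1** *$\mathit{Pre}(m,\gamma,Y)$ can be evaluated in time $2^{N^{O(1)}}$. When it is true, it has a countable witness.*

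*4.3. Levels*

We recall Green's relations in $\mathbb M$; see [15]. We write $x\le_{\mathcal J}y$, $x\le_{\mathcal R}y$ and $x\le_{\mathcal L}y$ when $x$ belongs to $\mathbb My\mathbb M$, $y\mathbb M$ and $\mathbb My$, respectively. The induced equivalences are $\mathcal J$, $\mathcal R$ and $\mathcal L$. An element is *regular* if its $\mathcal J$-class contains an idempotent.

We use two standard facts about finite monoids. Every regular element is $\mathcal R$-equivalent to an idempotent. If $x\mathrel{\mathcal J}y$ and $x\le_{\mathcal R}y$, then $x\mathrel{\mathcal R}y$, and likewise for $\mathcal L$; this is called *stability*.

**Definition 3 (Level)** *Let $d(x)$ be the largest size of a chain of regular $\mathcal J$-classes lying above or equal to the class of $x$. The level $\mathit{lev}(x)$ is $2d(x)-1$ if $x$ is regular, and $2d(x)$ otherwise. For regular $x$, put $\lim(x)=f^\omega$, where $f$ is a fixed idempotent $\mathcal R$-equivalent to $x$.*

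Put $K=N^4+N^2+2$.

**Lemma 6**

**(I)** *For all $x$, we have $1\le\mathit{lev}(x)\le K$.*

**(II)** *If $x\le_{\mathcal J}y$, then $\mathit{lev}(x)\ge\mathit{lev}(y)$. If moreover the levels are equal and one of $x,y$ is regular, then $x\mathrel{\mathcal J}y$.*

**(III)** *Let $\delta$ be a limit ordinal, and let $(u_i)_{i<\delta}$ be words whose matrices have level at least $k$. Suppose that $M(\sum_{i<j}u_i)$ has level exactly $k$ whenever $0<j<\delta$. Then $M(u_0)$ is regular and $M(\sum_{i<\delta}u_i)=\lim(M(u_0))$.*

Appendix G contains the proof. Part (III) is the key property: as long as a product stays at one level, its value at every limit is determined by its first factor.

*4.4. An Algorithm to Solve the Game*

We group rounds into phases. A *0-phase* is one round. For $k\ge1$, a *$k$-phase* is a sequence of consecutive $(k-1)$-phases, called its *subphases*.

After a positive number of subphases, finite or transfinite, the *configuration* is $(x,\gamma')$. Here $x$ is the matrix of the word appended to the past since the $k$-phase began, and $\gamma'$ is the current goal. The $k$-phase ends at the first configuration with $\mathit{lev}(x)>k$, which is its *outcome*. The outcome of a 0-phase is the pair $(x,\gamma')$ after its one round.

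Thus every outcome of a $k$-phase has level greater than $k$. In particular, a $K$-phase never ends. Fig. 1 decides whether Builder can force a $k$-phase either to end in $Y$ or to leave Pathfinder stuck.

---

$\mathit{Win}_k(m,\gamma,Y)$

If $k=0$, return $\mathit{Pre}(m,\gamma,Y)$. Otherwise:

**(subphase)** Let $\mathit{Step}(x,\gamma',Z)$ stand for $\mathit{Win}_{k-1}\big(mx,\gamma',\{(y,\gamma''):(xy,\gamma'')\in Z\}\big)$.

**(operator)** For $Z\subseteq\mathbb M\times\Gamma$, let

$$g(Z)=\{(x,\gamma')\in Y:\mathit{lev}(x)>k\}\ \cup\ \{(x,\gamma'):\mathit{lev}(x)=k\text{ and }\mathit{Step}(x,\gamma',Z)\}.$$

**(fixed points)** Compute the least fixed point $\mathit{Reach}$ and the greatest fixed point $\mathit{Safe}$ of $g$.

**(limit)** Let

$$Z_*=\mathit{Reach}\cup\{(x,\gamma')\in\mathit{Safe}:\mathit{lev}(x)=k,\ x\text{ is regular},\ (\lim(x),*)\in\mathit{Reach}\}.$$

Return $\mathit{Step}(1,\gamma,Z_*)$.

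---

Figure 1: Solving a $k$-phase

By induction on $k$, $\mathit{Win}_k$ is monotone in $Y$. So $g$ is monotone and its fixed points exist. The set $\mathit{Reach}$ describes how Builder can finish in finitely many subphases. The rest of $Z_*$ describes how she can afford one passage to the limit. A second passage cannot help her, because it would lead to the same configuration.

**Lemma 7** *Consider a $k$-phase starting at $(m,\gamma)$.*

**(I)** *If $\mathit{Win}_k(m,\gamma,Y)$ is true, Builder has a strategy that uses only witnesses for $\mathit{Pre}$ as moves and ensures the following. After fewer than $\omega^{k+1}$ rounds, either Pathfinder is stuck or the phase has ended with an outcome in $Y$.*

**(II)** *If it is false, Pathfinder has a strategy under which he is never stuck during the phase, and the outcome, if there is one, is outside $Y$.*

The proof is in Appendix H.

*4.5. The Upper Bound*

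A $K$-phase never ends. By Lemma 7, Builder therefore wins from $(1,q_0)$ iff $\mathit{Win}_K(1,q_0,\emptyset)$ is true. By Proposition 1, at most $N$ such tests decide the satisfiability of $\phi$.

Let $n=|\mathbb M\times\Gamma|\le2^{N^3}(N+1)$. Levels and the function $\lim$ are computable in time polynomial in $n$. Each fixed point takes at most $n+1$ iterations, so a call to $\mathit{Win}_k$ makes $O(n^2)$ calls to $\mathit{Win}_{k-1}$. By Corollary 1, the total time is

$$n^{O(K)}\cdot2^{N^{O(1)}}=2^{N^{O(1)}}=2^{2^{O(|\phi|)}}.$$

Together with Lemma 3, this proves Theorem 1 for arbitrary trees.

## 5. Application: Other Semantics and Small Models

*5.1. Well-founded Trees*

Restrict Builder to well-ordered moves. The tree constructed in Appendix C is then well-founded, since the predecessors of a moment form a well-ordered sum of well-orders.

Conversely, the moves extracted there from a well-founded model are well-ordered. Indeed, the cuts of a well-order are well-ordered, and only finitely many exits are inserted at each cut. So Proposition 1 holds for well-founded models and the restricted game.

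Lemma 5 evaluates the restricted version of $\mathit{Pre}$, and Lemma 7 and its proof apply unchanged. This proves Theorem 1 for well-founded trees.

*5.2. Bundled Trees*

Let $W$ be the greatest set of positions in $\mathbb M\times Q$ such that every $(m,q)\in W$ satisfies

$$\mathit{Pre}\big(m,q,\{(x,q'):(mx,q')\in W\}\big).$$

It is computable in time $2^{N^{O(1)}}$. We claim that $\phi$ has a bundled model iff $(1,q_0)\in W$ for some $q_0\in\mathit{Init}$ containing $\theta_0$.

Suppose $(1,q_0)\in W$. Carry out the construction of Appendix C with a strategy that stays in $W$, using finite stages only. Take the chains $H_\pi$ as the bundle. They are histories by (L2) and Fact (b) of that appendix, and they cover the tree. The verification of truth values is the same.

Conversely, given a bundled model, play the strategy of Appendix C, choosing all histories in the bundle. The set of positions reached after finitely many rounds has the closure property defining $W$, so it is included in $W$. This completes the proof of Theorem 1.

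*5.3. Small Models*

**Corollary 2** *Every satisfiable formula has a model with at most $2^{\aleph_0}$ moments in which all histories are countable. Every formula with a well-founded model has one of height less than $\omega^\omega$.*

**Proof.** Use the strategy of Lemma 7(I), fixing one witness for each of the finitely many true instances of $\mathit{Pre}$. Moves are countable and plays have length less than $\omega^{K+1}$. So there are at most $2^{\aleph_0}$ stages, and every history is countable. In the well-founded case, all moves have length less than $\omega^c$ for a single integer $c$. Every history then has length at most $\omega^{c+K+1}$. □

The formula $\phi_{ex}$ shows that the bound $2^{\aleph_0}$ is optimal.

## 6. Concluding Remarks

Ockhamist logic over arbitrary trees has the same complexity as CTL\*, although its models may have to be built in transfinitely many steps. The recursion on levels introduced for $\omega^k$-sequences in [7] still applies when no length is prescribed, once the levels are taken from the monoid of the formula.

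Two variants are not covered by our proof. The first lets the truth of an atomic proposition depend on the history as well as the moment. The second requires every history to be isomorphic to the real line. In the first, a boundary condition no longer determines a run, so Lemma 1(III) is lost. In the second, histories cannot be replaced by countable ones. We leave the complexity of both open.

## Appendix A: Proof of Lemma 1

Let $w=\sum_{i\in I}u_i$ and $p,q\in Q$. A family of summaries $(p_i,V_i,q_i)\in M(u_i)$ is *coherent* with $p,q$ if it satisfies the following condition and its mirror image for $\Phi_{\mathtt S}$. We put $q_{-\infty}=p$.

**(coh)** For all $\theta=\psi_1\mathtt U\psi_2\in\Phi_{\mathtt U}$ and $i\in I\cup\{-\infty\}$, we have $\theta\in q_i$ iff one of the following holds:

- there is $j>i$ with $\theta\in p_j$, $\psi_2^+\in V_j$, and $\psi_1^-\notin V_l$ whenever $i<l<j$;
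- $\theta\in q$, and $\psi_1^-\notin V_l$ for all $l>i$.

We claim that the coherent families are exactly the families of restrictions of runs on $w$ with end states $p$ and $q$.

In a run on $u_j$, the conjunction "$\theta\in p_j$ and $\psi_2^+\in V_j$" says exactly that some moment of $u_j$ satisfies $\psi_2$ and all earlier moments of $u_j$ satisfy $\psi_1$. So the right-hand side of (coh) is the clause of Definition 1 at the cut after $u_i$. It depends only on the truth values of $\psi_1,\psi_2$ and on whether $\theta\in q$.

Take a run on $w$. At a cut of $u_i$, the formula $\theta$ holds iff it has a witness inside $u_i$, or $\psi_1$ holds on the rest of $u_i$ and $\theta$ holds at the cut after $u_i$. The same is true for since formulae, symmetrically. So the run restricts to runs on the $u_i$, and their summaries are coherent.

Conversely, take a coherent family. Compare its runs with the run on $w$ whose boundary condition is $(p\cap\Phi_{\mathtt S},q\cap\Phi_{\mathtt U})$. They agree on every formula, by induction. Only the temporal case needs comment. If they agree on $\psi_1$ and $\psi_2$, then by (coh) they agree on $\theta$ at the left end of $w$ and at the right end of every $u_i$. Hence they also agree on $\theta$ inside every $u_i$. This proves the claim.

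Part (I) follows, since coherence mentions only summaries. For $I=\{1,2\}$, coherence amounts to $p_1=p$, $q_1=p_2$ and $q_2=q$, which gives (II). For each of the finitely many boundary conditions, Definition 1 translates into first-order logic, which gives (III). □

## Appendix B: Proof of Lemma 2

Consider the two-sorted structure consisting of the word $w$, the order $\delta$, and the map sending each position to the index of its summand. Take a countable elementary substructure, with word $w'$ and index set $D$.

The set $D$ has no largest element. By Ramsey's theorem, it has a cofinal sequence $0<i_0<i_1<\cdots$ such that $M(\sum_{i_a\le l<i_b}u_l)$ is the same matrix $e$ for all $a<b$. Then $ee=e$. The matrix $x=M(\sum_{l<i_1}u_l)$ is a left multiple of $e$, so $xe=x$.

By Lemma 1(III) and elementarity, $M(w')=M(w)$. For the same reason, the part of $w'$ with indices below $i_1$ has matrix $x$, and each part with indices in $[i_a,i_{a+1})$ has matrix $e$. These parts, for $a\ge1$, exhaust the rest of $w'$. Hence $M(w)=xe^\omega$, and we take $i=i_1$ and $j=i_2$. □

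## Appendix C: Proof of Proposition 1

**From a strategy to a model.** Let $\sigma$ be a winning strategy from $(1,q_0)$. A *stage* is a sequence $\pi=(w_i,\xi_i)_{i<\delta}$ of completed rounds played according to $\sigma$. Stages form a set, because their lengths are bounded.

Let $T$ be the set of pairs $(\pi,t)$, where $\pi$ is a stage and $t$ is a moment of the move $\sigma(\pi)$. Put $(\pi,t)<(\pi',t')$ in two cases:

- $\pi=\pi'$ and $t<t'$;
- $\pi'$ properly extends $\pi$, and $t$ precedes the exit of $\sigma(\pi)$ chosen in $\pi'$.

Give $(\pi,t)$ the label of $t$, and attach to it the atomic propositions in that label.

Let $H_\pi$ consist of the elements of $T$ that come from the past of $\pi$ or from $\sigma(\pi)$. It is a chain, and its word is the past of $\pi$ followed by $\sigma(\pi)$, with exits erased. The predecessors of $(\pi,t)$ are exactly the earlier elements of $H_\pi$. By (L2), the first move has a moment. By (L3), every element of $T$ is above or equal to a moment of the first move. Hence $T$ is a tree.

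*Fact (a): every history is some $H_\pi$.* The stages occurring in a history $h$ are linearly ordered by extension, and their union $\pi$ is a stage. Let $(\pi',t)\in h$ with $\pi'\ne\pi$. Then $h$ has an element whose stage properly extends $\pi'$. Comparability forces $t$ to precede the exit of $\sigma(\pi')$ chosen in $\pi$. So $h\subseteq H_\pi$, and equality follows by maximality.

*Fact (b): if $\sigma(\pi)$ has a moment, then $H_\pi$ is a history.* Let $(\pi',t')\notin H_\pi$, so that $\pi'\ne\pi$. If $\pi'$ extends $\pi$ through the exit $\xi$, then $(\pi',t')$ is incomparable with the moments of $\sigma(\pi)$ after $\xi$. Such moments exist by (L3). If $\pi'$ does not extend $\pi$, then $(\pi',t')$ is incomparable with every moment of $\sigma(\pi)$.

Call the run with boundary condition $(\emptyset,\emptyset)$ the *standard run*. We show by induction on $\psi\in\Phi$ that, on every history, truth in the model agrees with truth in the standard run. Only the case of $\mathtt A\psi$ is not immediate.

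Suppose $\mathtt A\psi$ is in the label of $(\pi,t)$. By Fact (a) and (L1), the standard run of every history avoids $\mathit{err}$. So $\psi$ holds at $(\pi,t)$ on every history through it.

Suppose $\mathtt A\psi$ is not in the label. Condition (L4) supplies runs that fit together, start in $\mathit{Init}$, and make $\psi$ false at $t$. There are two possibilities.

- They continue to the end of $\sigma(\pi)$ and finish in $\mathit{Fin}$. By Lemma 1(II), they form the standard run on $H_\pi$.
- They reach an exit $\xi>t$ in the state that labels $\xi$. Let $\pi'$ extend $\pi$ by this exit. By (L2), they continue through $\sigma(\pi')$ to $\mathit{Fin}$, and form the standard run on $H_{\pi'}$.

In both cases Fact (b) gives a history through $(\pi,t)$ on which $\psi$ fails at that moment. This completes the induction.

Finally, by (L2) and Fact (b), the first move gives a history whose standard run starts in $q_0$. Since $\theta_0\in q_0$, the formula $\phi$ holds somewhere on that history.

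**From a model to a strategy.** Label each moment of a model of $\phi$ by the atomic propositions and $\mathtt A$-formulae of $\Phi$ true there. On every history, the standard run gives the actual truth values and avoids $\mathit{err}$. Choose a history on which $\phi$ holds somewhere, and let $q_0$ be the first state of its standard run.

Builder maintains a history $h$ and an initial segment $C$ of $h$ whose word is the past with exits erased. If the goal is a state $q$, she also ensures that $C\ne h$ and that the standard run on $h$ has state $q$ at the cut after $C$. Initially $C$ is empty. At a limit, $C$ is the union of its earlier values, and $h$ is any history containing $C$.

Her move is the word of $h\setminus C$, with exits inserted as follows. For each $t\in h\setminus C$ and each $\mathtt A\psi\in\Phi$ false at $t$, choose a history $h'$ through $t$ on which $\psi$ fails at $t$. If $h'\ne h$, insert an exit at the cut after $h\cap h'$. Label it with the state of the standard run on $h'$ at that cut. Keep only one exit for each cut and label, and remember one history $h'$ that gave rise to it.

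Conditions (L1) and (L2) follow from the invariant. Condition (L3) holds because $h\cap h'$ contains $t$ and is a proper initial segment of $h$. The standard runs on the chosen histories witness (L4).

When Pathfinder picks an exit, Builder replaces $C$ by $h\cap h'$ and $h$ by the remembered history $h'$. This restores the invariant and strictly enlarges $C$. So the length of every play is less than any cardinal larger than the size of the tree, and Builder wins. □

## Appendix D: Proof of Lemma 3

By [4], the language is accepted by an alternating machine using space $2^n$, where $n\ge1$ is polynomial in the input length. We may assume that each configuration has two successors, numbered 0 and 1. We may also assume that every computation reaches an accepting or rejecting configuration, which then repeats. The input is accepted iff the existential player can avoid rejecting states forever.

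A configuration is a word of length $2^n$ over a fixed alphabet, with the state recorded in the letter under the head. Each letter of a successor is determined by the number of that successor and by a window of three letters of the current configuration. A symbol $\#$ pads windows at the borders.

**Notation.** We use a proposition $\mathit{sink}$, and call a moment *live* if $\mathit{sink}$ fails there. The following *data* propositions describe a tape cell:

- address bits $a_0,\dots,a_{n-1}$, with $a_0$ least significant;
- bits encoding a window;
- $\mathit{par}$, the parity of the number of steps made so far;
- $\mathit{dir}$, the number of the last choice;
- $\mathit{uni}$, which says that the configuration is universal.

For a Boolean formula $\psi$, put $\mathtt L\psi=\mathtt F(\mathit{live}\wedge\mathtt G\,\mathit{sink}\wedge\psi)$, where $\mathit{live}=\neg\mathit{sink}$. This says that the history has a last live moment, which lies in the future and satisfies $\psi$. We call that moment the *target*. For a proposition $b$, define

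$$\mathit{zero}(b)=\mathtt L\top\wedge\bigvee_{\ell\in\{b,\neg b\}}\big(\ell\wedge\mathtt G(\mathit{live}\Rightarrow\ell)\big),$$

$$\mathit{one}(b)=\bigvee_{\ell\in\{b,\neg b\}}\big(\ell\wedge\mathtt L\neg\ell\wedge\neg\mathtt F(\mathit{live}\wedge\neg\ell\wedge\mathtt F(\mathit{live}\wedge\ell))\big).$$

At a live moment, these say that a target exists and that $b$ changes value zero times, or exactly once, along the live moments from the present to the target.

**The formula.** Let $\chi$ be the conjunction of the following requirements. Data of the target are accessed through $\mathtt L$, so each requirement has polynomial size.

1. $\mathtt{EG}\,\mathit{sink}$.
2. The window is well formed. Its left letter is $\#$ iff the address is 0, and its right letter is $\#$ iff the address is $2^n-1$. If the middle letter carries a state, that state is not rejecting, and $\mathit{uni}$ says whether it is universal.
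3. On every history, $\mathit{zero}(a_0)$ implies that the target has the same data as the present moment.
4. On every history, $\mathit{one}(a_0)$ implies that the target has the next address modulo $2^n$. If the present address is $2^n-1$, it also implies that $\mathit{par}$ flips. Otherwise, it implies that $\mathit{par}$, $\mathit{dir}$ and $\mathit{uni}$ are unchanged and that the two windows overlap correctly.
5. $\mathtt E\,\mathit{one}(a_0)$. If the address is $2^n-1$ and $\mathit{uni}$ holds, then also $\mathtt E(\mathit{one}(a_0)\wedge\mathtt L\,\mathit{dir})$ and $\mathtt E(\mathit{one}(a_0)\wedge\mathtt L\neg\mathit{dir})$.
6. On every history, if $\mathit{one}(\mathit{par})$ holds and the target has the present address, then its middle letter is the one determined by the present window and the target's value of $\mathit{dir}$.

Let $\mathit{start}$ say three things. The present address is 0. The present middle letter is the first letter of the initial configuration. On every history satisfying $\mathit{zero}(\mathit{par})$, the target's middle letter is the letter of the initial configuration at the target's address. The required formula is

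$$\mathit{live}\wedge\mathit{start}\wedge\chi\wedge\mathtt{AG}(\mathit{live}\Rightarrow\chi).$$

**If the input is accepted.** Unfold a winning strategy of the existential player into a tree with one live moment per tape cell. The last cell of a universal configuration has two live children, and every other cell has one. Attach an $\omega$-chain of sink moments to every cell as a further branch.

All histories have order type $\omega$. On a history that stays live, $\mathit{zero}$ and $\mathit{one}$ are false. On the other histories:

- $\mathit{zero}(a_0)$ is false at every live moment;
- $\mathit{one}(a_0)$ says that the target is a child of the present cell;
- $\mathit{zero}(\mathit{par})$ says that the target is later in the same configuration;
- $\mathit{one}(\mathit{par})$ says that the target is in the next configuration.

So the formula holds at the root.

**If the formula holds at $t_0$ in a bundled model.** Every live moment $t\ge t_0$ satisfies $\chi$. By requirement 1, it is the last live moment of some history in the bundle. Hence requirements 3, 4 and 6 apply to every pair of live moments $t_0\le t<t'$, with $t'$ as the target. Likewise, $\mathit{start}$ applies to every live $t'>t_0$.

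For such a pair, write $t\to t'$ if $a_0$ changes exactly once along the live moments of $[t,t']$. Consider any chain $t_0\to t_1\to\cdots$. By requirements 2 and 4, it splits into blocks of $2^n$ cells with consistent windows. The bits $\mathit{par}$, $\mathit{dir}$ and $\mathit{uni}$ are constant in each block, and $\mathit{par}$ alternates between blocks.

The live moments of $[t_j,t_{j+1}]$ split into two segments according to the value of $a_0$. In the first, $\mathit{par}$ has its value at $t_j$, by requirement 3. Every $v$ in the second satisfies $t_j\to v$, so there $\mathit{par}$ has its value at $t_{j+1}$, by requirement 4.

It follows that $\mathit{par}$ is constant along the live moments of the first block, and changes exactly once along those of each $[t_j,t_{j+2^n}]$. By $\mathit{start}$ and requirement 6, the blocks spell a computation that follows the choices $\mathit{dir}$. By requirement 2, it never rejects.

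By requirement 5, every finite chain can be extended, and at the end of a universal configuration it can be extended with either value of $\mathit{dir}$. The existential player wins by following such chains. □

## Appendix E: Proof of Lemma 4

**Powers.** Let $e=(x,X)=\mathit{pr}(u)$ be idempotent. We claim that $(p,V,q)\in M(u^\omega)$ iff there are $(p,V_0,p')\in x$ and $(p',W,p')\in x$ such that $V=V_0\cup W$ and:

- for $\theta=\psi_1\mathtt U\psi_2$: if $\psi_1^-,\psi_2^+\notin W$, then $\theta\in p'$ iff $\theta\in q$;
- for $\theta=\psi_1\mathtt S\psi_2$: $\theta\in q$ iff $\psi_1^-\notin W$ and $\theta\in p'$.

Given a run on $u^\omega$, let $W$ be the set of marks occurring in infinitely many copies of $u$. Choose two cuts between copies that have the same state $p'$, such that only marks of $W$ occur after the first cut and all of them occur between the two. Since $x$ is idempotent, the two summaries belong to $x$. The two conditions follow from Definition 1.

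Conversely, the sequence $(p,V_0,p'),(p',W,p'),(p',W,p'),\dots$ is coherent in the sense of Appendix A. Indeed, if $\psi_1^-$ or $\psi_2^+$ is in $W$, an until formula is decided within the next copy of $u$. Otherwise it is decided by $q$, as the first condition requires. The second condition is the coherence requirement for since formulae at the right end. Their other coherence requirements concern finite prefixes and follow from Lemma 1(II).

The matrix of $\cdots uuu$ is described symmetrically. The second components are $\mathit{Ex}(u^\omega)=X\cup x^{-1}X=X$ and $\mathit{Ex}(\cdots uuu)=M(\cdots uuu)^{-1}X$.

**Dense sums.** Let $w=\sum_{i\in\mathbb Q}u_i$ be as in the definition of $H^\eta$. For a boundary condition $(\lambda,\rho)$, let $V_H(\lambda,\rho)$ be the union of the mark sets that the matrices in $H$ have for this boundary condition. We claim that $(p,V,q)\in M(w)$ iff:

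- $V=V_H(q\cap\Phi_{\mathtt S},\,p\cap\Phi_{\mathtt U})$;
- for $\theta=\psi_1\mathtt U\psi_2$: $\theta\in p$ iff $\psi_1^-\notin V$ and ($\psi_2^+\in V$ or $\theta\in q$);
- for $\theta=\psi_1\mathtt S\psi_2$: $\theta\in q$ iff $\psi_1^-\notin V$ and ($\psi_2^+\in V$ or $\theta\in p$).

Take a run on $w$. We show by induction on temporal formulae $\theta$ that the boundary value of $\theta$ induced on $u_i$ does not depend on $i$. By the induction hypothesis, whether $\psi_1^-$ or $\psi_2^+$ occurs in $u_i$ depends only on $M(u_i)$. So each of these marks occurs in densely many summands or in none.

Consequently, an until formula $\theta$ holds at the left end of $w$, or at the right end of any $u_i$, iff $\psi_1^-\notin V$ and either $\psi_2^+\in V$ or $\theta\in q$. Since formulae are symmetric. This completes the induction and gives the three conditions.

Conversely, if the conditions hold, give every $u_i$ the boundary condition $(q\cap\Phi_{\mathtt S},p\cap\Phi_{\mathtt U})$. Every mark of $V$ then occurs densely, so the resulting family is coherent.

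Finally, the sum preceding any $u_i$ has matrix $M(w)$. Hence $\mathit{Ex}(w)=M(w)^{-1}X_H$, where $X_H$ is the union of the second components in $H$.

All these descriptions can be evaluated in polynomial time. The profile $H^\eta$ depends only on the function $V_H$ and the set $X_H$. A non-empty subset of $H$ with at most $|Q||B|+|Q|+1\le2N^2$ members preserves both. □

## Appendix F: Proof of Lemma 5

In this appendix, $1$ also denotes the unit of $\mathbb P$. Let $\mathcal T\subseteq\mathbb P^3$ be the least set closed under the following rules, where $e$ is idempotent.

**(T0)** $(l,1,r)\in\mathcal T$. If $(l,c,r)\in\Omega$, then $(l,\mathit{pr}(c),r)\in\mathcal T$.

**(T1)** If $(l,x,yr)\in\mathcal T$ and $(lx,y,r)\in\mathcal T$, then $(l,xy,r)\in\mathcal T$.

**(T2)** If $le=l$ and $(l,e,e^\omega r)\in\mathcal T$, then $(l,e^\omega,r)\in\mathcal T$.

**(T3)** If $er=r$ and $(le^{-\omega},e,r)\in\mathcal T$, then $(l,e^{-\omega},r)\in\mathcal T$.

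**(T4)** If $1\le|H|\le2N^2$, $s=H^\eta$, and $(ls,y,sr)\in\mathcal T$ for all $y\in H$, then $(l,s,r)\in\mathcal T$.

Every middle component is the profile of a word, so the operations are defined. By Lemma 4, $\mathcal T$ is computable in time $2^{N^{O(1)}}$. We show that $x$ is the profile of an admissible word iff $(1,x,1)\in\mathcal T$.

**Soundness.** For every $(l,x,r)\in\mathcal T$, there is a countable word $w$ with profile $x$ such that

$$(l\,\mathit{pr}(w_{<t}),\ w(t),\ \mathit{pr}(w_{>t})\,r)\in\Omega\quad\text{for all }t.$$

This follows by induction on derivations. Rules (T1) to (T4) are realised by concatenation, the two infinite powers, and a dense sum. In each case, every summand receives exactly the left and right contexts written in its premise.

**Completeness.** Admissibility and profiles are first-order definable. By the Löwenheim–Skolem theorem, it suffices to consider a countable admissible word $w$.

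For a convex set $C$ of positions, let $\tau(C)$ be the triple of profiles of the part before $C$, of $C$, and of the part after $C$. Call $C$ *tame* if $\tau(C')\in\mathcal T$ for every non-empty convex $C'\subseteq C$. Singletons are tame by (T0). The union of two adjacent tame sets is tame by (T1).

Write $t\sim t'$ if the closed interval between $t$ and $t'$ is tame. This is an equivalence relation with convex classes.

*Every class is tame.* By (T1) and symmetry, it suffices to treat a convex subset $C$ of a class that has a least element and no greatest element. By Ramsey's theorem, $C$ has a cofinal sequence $t_0<t_1<\cdots$ such that all intervals $[t_i,t_j)$ have the same profile $e$, which is idempotent. Let $l$ be the profile of the part of $w$ before $t_1$, and $r$ that of the part after $C$. Then $le=l$, and $\tau([t_1,t_2))=(l,e,e^\omega r)$ is in $\mathcal T$. Rule (T2) handles the part of $C$ from $t_1$ on, and (T1) adds the remaining prefix.

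*There is at most one class.* Suppose not. Two adjacent classes would have a tame union, so the classes are densely ordered. Choose two classes for which the set $H$ of profiles of the classes strictly between them is minimal. Then every member of $H$ occurs densely between them. Let $C$ be the union of the classes strictly between them.

Take a convex subset of $C$ that meets more than one class. Remove its parts in its first and last classes, if these classes exist; those parts are tame. What remains is a countable dense sum $D$ of whole classes, with no first or last class. Thus $\tau(D)=(l,s,r)$ for some $l,r$, where $s=H^\eta$.

Each class in $D$ with profile $y$ has the triple $(ls,y,sr)$, which is in $\mathcal T$. By Lemma 4 and (T4), $\tau(D)\in\mathcal T$. Rule (T1) restores the removed parts. So $C$ is tame, although it contains more than one class. This is a contradiction.

Hence $(1,\mathit{pr}(w),1)\in\mathcal T$.

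**Well-ordered words.** Omit (T3) and (T4). Soundness then produces well-ordered words of length less than $\omega^\omega$. In the completeness proof, the countable substructure is well-ordered. Every non-empty convex set has a least element, and the classes cannot be densely ordered. So the omitted rules are never needed. □

## Appendix G: Proof of Lemma 6

**(I)** The class of $1$ is regular and lies above every class, so $d(x)\ge1$.

We use the following results of Jecker [12]. The largest size of a chain of regular $\mathcal J$-classes in a finite monoid is the largest $j$ such that $(\{1,\dots,j\},\max)$ embeds in that monoid. For the monoid of binary relations on an $n$-element set, this number is $(n^2+n+2)/2$. The first statement shows that the number cannot increase on passing to a submonoid.

The map

$$x\mapsto\{((p,U),(q,U\cup V)):(p,V,q)\in x,\ U\subseteq B\}$$

is a monoid morphism from $\mathbb M$ to the relations on $Q\times2^B$. It is injective, as one sees by taking $U=\emptyset$. Since $|Q\times2^B|\le N^2$, we obtain $2d(x)\le K$.

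**(II)** Let $x\le_{\mathcal J}y$, so that $d(x)\ge d(y)$. If $x\mathrel{\mathcal J}y$, the levels are equal. If $x$ is not regular, then $\mathit{lev}(x)=2d(x)\ge\mathit{lev}(y)$. If $x$ is regular and strictly below $y$, its class extends every chain counted by $d(y)$. Then $\mathit{lev}(x)\ge2d(y)+1>\mathit{lev}(y)$.

This proves the inequality. If the levels are equal and one element is regular, both are regular, by parity. The last case above then shows that $x\mathrel{\mathcal J}y$.

**(III)** Take $i,j,x,e$ from Lemma 2, and put $x_1=M(u_0)$. We have $x\le_{\mathcal J}e\le_{\mathcal J}M(u_i)$, and $x$ has level $k$. So $e$ has level $k$, and $x\mathrel{\mathcal J}e$ by (II). In particular, $x$ is regular.

Also $x\le_{\mathcal R}x_1$, and both have level $k$. By (II) and stability, $x_1$ is regular and $x\mathrel{\mathcal R}x_1$. From $xe=x$ and stability, we get $x\mathrel{\mathcal L}e$.

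Let $f$ be the idempotent used to define $\lim(x_1)$. Then $f\mathrel{\mathcal R}x$, so $fx=x$. Write $f=xa$ and $e=bx$ with $a,b\in\mathbb M$, and put $z=eaf$. Then

$$xz=xaf=f,\qquad zx=eax=bxax=bfx=bx=e.$$

Therefore

$$\lim(x_1)=(xz)^\omega=x(zx)^\omega=xe^\omega=M\Big(\sum_{i<\delta}u_i\Big).\qquad\square$$

## Appendix H: Proof of Lemma 7

We use induction on $k$. For $k=0$, both statements follow from the definition of $\mathit{Pre}$.

Let $k\ge1$. By the induction hypothesis, the value of $\mathit{Step}(x,\gamma',Z)$ has the following meaning for the subphase that starts in configuration $(x,\gamma')$. We regard $(1,\gamma)$ as the configuration before the first subphase.

- If it is true, then in fewer than $\omega^k$ rounds Builder can either make Pathfinder stuck or make the next configuration lie in $Z$.
- If it is false, Pathfinder can avoid being stuck and ensure that the next configuration, if there is one, lies outside $Z$.

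Every subphase has an outcome of level at least $k$. So by Lemma 6(II), every configuration after the start has level at least $k$. A configuration of level greater than $k$ lies in a set $g(Z)$ iff it lies in $Y$.

Let $(x_1,\gamma_1)$ denote the configuration after the first subphase. Lemma 6(III) gives the following.

**(lim)** If the phase completes a limit number of subphases, then $x_1$ is regular and the configuration at that point is $(\lim(x_1),*)$.

**(I)** We describe Builder's play for as long as Pathfinder is not stuck. She first ensures that $(x_1,\gamma_1)\in Z_*$.

From any configuration in $\mathit{Reach}$, she can end the phase in $Y$ after finitely many subphases. Indeed, a configuration of level $k$ in $g^{j+1}(\emptyset)$ satisfies $\mathit{Step}$ for the set $g^j(\emptyset)$. So she can decrease $j$ until the level exceeds $k$.

Suppose instead that $(x_1,\gamma_1)\in Z_*\setminus\mathit{Reach}$. Then $(x_1,\gamma_1)\in\mathit{Safe}$ and $(\lim(x_1),*)\in\mathit{Reach}$. Since $\mathit{Safe}=g(\mathit{Safe})$, she can keep the configuration in $\mathit{Safe}$ at each subphase. If the phase ends after finitely many subphases, its outcome is in $Y$. Otherwise, by (lim), the configuration after $\omega$ subphases is in $\mathit{Reach}$, and she finishes as above.

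She uses fewer than $\omega\cdot2$ subphases, each with fewer than $\omega^k$ rounds. The total number of rounds is less than $\omega^{k+1}$.

**(II)** Pathfinder first ensures that $(x_1,\gamma_1)\notin Z_*$. If some subphase never ends, he is never stuck and there is nothing more to prove. If $\mathit{lev}(x_1)>k$, the phase has ended outside $\mathit{Reach}$, hence outside $Y$. So assume $\mathit{lev}(x_1)=k$.

*Case 1*: $(x_1,\gamma_1)\notin\mathit{Safe}$.

Put $Z_0=\mathbb M\times\Gamma$ and $Z_{j+1}=g(Z_j)$, so that $\mathit{Safe}=\bigcap_jZ_j$. From a configuration of level $k$ outside $Z_{j+1}$, he can force the next configuration outside $Z_j$. No configuration is outside $Z_0$. So after finitely many subphases he reaches a configuration of level greater than $k$ outside some $Z_j$ with $j\ge1$. This outcome is not in $Y$.

*Case 2*: $(x_1,\gamma_1)\in\mathit{Safe}$.

Since $(x_1,\gamma_1)\notin Z_*$, this configuration is outside $\mathit{Reach}$. Moreover, either $x_1$ is not regular or $(\lim(x_1),*)\notin\mathit{Reach}$.

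Pathfinder keeps every configuration outside $\mathit{Reach}$. He can do so at successor steps because $\mathit{Reach}=g(\mathit{Reach})$. If a limit step is reached, then by (lim) the element $x_1$ is regular and the configuration is $(\lim(x_1),*)$, which is outside $\mathit{Reach}$. Thus he is never stuck, and any outcome is outside $Y$. □
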